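\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof for the densities of the perfect 8-cycle and the perfect path in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypercube, inducibility, perfect cycle, perfect path}

\begin{abstract}
For a set $H$ of vertices of the $d$-cube, $\pi(H,d)$ is the largest limiting fraction of sub-$d$-cubes of a large hypercube which one set of vertices can meet in an exact copy of $H$. Goldwasser and Hansen proved that $\pi(C_8,4)=\frac{3}{32}$ for the perfect 8-cycle and $\pi(P_4,3)=\frac38$ for the perfect path with 4 vertices, by solving two separate extremal problems about sequences. We give one short, self-contained proof of both results. The new step is a double count showing that $\pi(C_{2d},d)\le\frac1d\pi(P_d,d-1)$ for all $d\ge4$. After that, only the lower bound for the cycle and the upper bound for the path remain, and each takes a paragraph.
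\end{abstract}

\maketitle

\section{Background}

We take the vertices of the $n$-cube $Q_n$ to be the subsets of $[n]=\{1,\dots,n\}$. We write $+$ for symmetric difference and often omit braces, so that $ij$ means $\{i,j\}$. The edges in \emph{direction} $i$ join $v$ to $v+i$. If $|D|=d$, the \emph{sub-$d$-cube} through $v$ with directions $D$ is $\{v+T:T\subseteq D\}$. Two of its vertices are \emph{antipodal} in it if their sum is $D$, and its \emph{facets} are the sub-$(d-1)$-cubes it contains.

An \emph{exact copy} of $H\subseteq V(Q_d)$ in a sub-$d$-cube $R$ is the image of $H$ under an isomorphism from $Q_d$ to $R$. Consider the maximum, over $S\subseteq V(Q_n)$, of the fraction of sub-$d$-cubes $R$ for which $S\cap R$ is such a copy. Averaging over the facets of $Q_n$ shows that this maximum does not increase with $n$. Its limit $\pi(H,d)$ is the \emph{$d$-cube density} of $H$.

Goldwasser and Hansen \cite{GH21} introduced this parameter, which is a hypercube analogue of the graph inducibility of Pippenger and Golumbic \cite{PG}. They found further values in \cite{GH24}. Others have been obtained with flag algebras by Bodn\'ar and Pikhurko and, independently, by Baber (see \cite{BP}).

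\section{Results}

A \emph{perfect path} $P_{d+1}$ is the vertex set of a path in $Q_d$ which uses each direction exactly once. A \emph{perfect cycle} $C_{2d}$ is the vertex set of a $2d$-cycle in $Q_d$ whose opposite vertices are antipodal. Each is unique up to an automorphism of $Q_d$. We prove the two main theorems of \cite{GH21}.

\begin{theorem}\label{cycle}
$\pi(C_8,4)=\frac{3}{32}$.
\end{theorem}

\begin{theorem}\label{path}
$\pi(P_4,3)=\frac38$.
\end{theorem}

In \cite{GH21} each theorem has its own lower and upper bound. The upper bound for the cycle passes through a problem on families of sequences to the inducibility of two disjoint edges in bipartite graphs, which is then determined. The upper bound for the path passes through a problem on families of pairs of sequences to Tur\'an's theorem, applied to two kinds of auxiliary graphs.

Here both theorems come from the single chain
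\begin{equation}\label{chain}
\frac{3}{32}\le\pi(C_8,4)\le\frac14\,\pi(P_4,3)\le\frac{3}{32}.
\end{equation}
The next three sections prove these three inequalities in order. They need no families of sequences, no auxiliary graphs and no theorem of extremal graph theory.

The first inequality is the blow-up construction of \cite{GH21}. The second appears to be new. It rests on the antipodal symmetry of the cycle, together with a way of counting by disjoint extension sets which is familiar from Mantel's theorem and from de Caen's work on hypergraphs \cite{dC}. For the third we follow \cite{GH21} in fixing a vertex and splitting the directions into two classes, and we reach the same estimate as there by a direct count.

\section{Constructions}

Only one construction is needed.

\begin{prop}[\cite{GH21}]\label{blowup}
$\pi(H,d)\ge d!/d^d$ for every $H\subseteq V(Q_d)$.
\end{prop}

\begin{proof}
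Let $d$ divide $n$, and split $[n]$ into equal parts $A_1,\dots,A_d$. Send each vertex $v$ of $Q_n$ to the vertex $\{t:|v\cap A_t|\text{ is odd}\}$ of $Q_d$, and let $S$ be the preimage of $H$. A sub-$d$-cube with one direction in each part is mapped isomorphically onto $Q_d$, so it meets $S$ in an exact copy of $H$. The fraction of such sub-$d$-cubes is $(n/d)^d/\binom nd\ge d!/d^d$.
\end{proof}

\section{Local density and perfect cycles}

Given $S\subseteq V(Q_n)$, color its vertices red and all others blue. Every vertex lies in $\binom nd$ sub-$d$-cubes. So the fraction of all sub-$d$-cubes having some property is the average, over vertices $v$, of the fraction among those through $v$.

In this section $d\ge4$, and a sub-$d$-cube is \emph{good} if its red vertices form a perfect $2d$-cycle.

\begin{lem}\label{faces}
Let $R$ be a good sub-$d$-cube.
\begin{enumerate}[label=(\roman*)]
\item Antipodal vertices of $R$ have the same color.
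\item The red vertices of each facet of $R$ form a perfect path in that facet.
\item Each sub-$(d-2)$-cube of $R$ has two vertices of different colors which are antipodal in it.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds by definition. Any $d$ consecutive edges of the cycle join antipodal vertices, so they use each direction once. Hence deleting the two edges in a given direction leaves a perfect path in each of the two corresponding facets, which is (ii).

Cutting such a path at one more edge shows that the red vertices of a sub-$(d-2)$-cube form a nonempty path with no repeated direction. Only the two ends of this path can be antipodal to each other. So if (iii) failed, the path would consist of two vertices which are both adjacent and antipodal. This is impossible since $d-2\ge2$.
\end{proof}

\begin{prop}\label{compare}
$\pi(C_{2d},d)\le\frac1d\,\pi(P_d,d-1)$ for all $d\ge4$.
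\end{prop}

\begin{proof}
Fix $S$ and a vertex $v$. Let $c$ be the number of good sub-$d$-cubes through $v$, and let $p$ be the number of sub-$(d-1)$-cubes through $v$ whose red vertices form a perfect path. For a sub-$(d-1)$-cube $F$, let $X(F)$ be the set of $x\in[n]$ for which $F\cup(F+x)$ is a good sub-$d$-cube.

Let $R$ be a good sub-$d$-cube through $v$ with directions $D$. For $i\in D$ let $F_i$ be its facet through $v$ which omits direction $i$, so that $X(F_i)\cap D=\{i\}$. We claim that the $d$ sets $X(F_i)$ are pairwise disjoint.

Suppose $x\in X(F_i)\cap X(F_j)$ with $i\ne j$, and put $K=D\setminus\{i,j\}$. Then $x\notin D$, and the three cubes through $v$ with directions $K+ij$, $K+jx$ and $K+xi$ are all good. For any $w\in F_i\cap F_j$, the three consecutive pairs in the list
\[
w+i,\qquad w+j+K,\qquad w+x,\qquad w+i+K
\]
are antipodal in these three cubes respectively. By Lemma~\ref{faces}(i), $w+i$ and $w+i+K$ have the same color. This contradicts Lemma~\ref{faces}(iii) for the cube $(F_i\cap F_j)+i$, and proves the claim.

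Thus $\sum_{i\in D}|X(F_i)|\le n$, and the arithmetic--harmonic mean inequality gives
\[
\sum_{i\in D}\frac1{|X(F_i)|}\ge\frac{d^2}{n}.
\]
Add this up over the $c$ choices of $R$. A facet $F$ which occurs does so exactly $|X(F)|$ times, so it contributes $1$ in all. By Lemma~\ref{faces}(ii), at most $p$ facets occur. Hence $p\ge cd^2/n$, that is,
\[
\frac{c}{\binom nd}\le\frac{n}{d(n-d+1)}\cdot\frac{p}{\binom n{d-1}}.
\]
Now average over $v$, maximize over $S$, and let $n\to\infty$.
\end{proof}

\section{Perfect Paths}

\begin{prop}\label{pathbound}
$\pi(P_4,3)\le\frac38$.
\end{prop}

\begin{proof}
Fix $S$ and a vertex $v$. We count the sub-3-cubes through $v$ whose red vertices form a perfect path. The complement of $\{\emptyset,1,12,123\}$ in $Q_3$ is the perfect path $\{2,23,3,13\}$, so exchanging the colors does not change the count. We may therefore assume that $v$ is red and, after a translation, that $v=\emptyset$. Let $A$ and $B$ be the sets of $i\in[n]$ for which the vertex $i$ is red and blue respectively.

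In a cube being counted, $\emptyset$ is either an end or an inner vertex of the path. So the three directions can be named $i,j,k$ in such a way that the red vertices are
\[
\{\emptyset,\,i,\,ij,\,ijk\}\qquad\text{or}\qquad\{k,\,\emptyset,\,j,\,ij\}.
\]
In both cases $i$ lies in one of $A$ and $B$, while $j$ and $k$ lie in the other, with $ij$ red and $ik$ blue. For a given $i\in A$, then, $j$ and $k$ come from two complementary subsets of $B$, which allows at most $|B|^2/4$ choices. Likewise each $i\in B$ allows at most $|A|^2/4$ choices. The number of cubes is therefore at most
\[
|A|\frac{|B|^2}{4}+|B|\frac{|A|^2}{4}=\frac{|A||B|\,n}{4}\le\frac{n^3}{16}.
\]
Divide by $\binom n3$, average over $v$, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cycle} and \ref{path}]
Propositions \ref{blowup} and \ref{compare} with $d=4$, together with Proposition~\ref{pathbound}, give \eqref{chain}. Its two ends are equal, so equality holds throughout.
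\end{proof}

We end with two remarks on larger $d$, which play no part in the proof above. It was conjectured in \cite{GH21} that $\pi(C_{2d},d)=d!/d^d$ and $\pi(P_d,d-1)=d!/d^{d-1}$ for all $d\ge4$. By Propositions \ref{blowup} and \ref{compare}, for each $d$ the second formula implies the first. For instance, Baber's flag algebra bound $\pi(P_5,4)\le .19200000058$, reported in \cite{GH21}, gives $.0384\le\pi(C_{10},5)\le .03840000012$.

For large $d$, however, both formulas fail. In the construction of Proposition~\ref{blowup}, put each direction into a part independently and uniformly at random, and let $H$ be a uniformly random translate of $C_{2d}$. A fixed sub-$d$-cube $R$ is good with probability at least $d!/d^d$. If the directions of $R$ miss exactly $t\ge1$ parts, then the image of $R$ is one of $2^t$ parallel subcubes of $Q_d$. The cycle has only $2t$ edges between these subcubes, so $R$ meets $S$ with conditional probability at most $2t/2^t$. The events that the various parts are missed are pairwise negatively correlated, so $t$ has variance at most $d$, while its mean is $d(1-1/d)^d\ge d/4$. By Chebyshev's inequality, $R$ is disjoint from $S$ with probability $1-o(1)$ as $d\to\infty$, independently of $n$. Taking the union of two independent sets $S$ now gives $\pi(C_{2d},d)\ge(2-o(1))\,d!/d^d$, and Proposition~\ref{compare} gives $\pi(P_d,d-1)\ge(2-o(1))\,d!/d^{d-1}$.

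\end{document}
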